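\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathsf K}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Darboux transformations of the EBTH]{Classification of the Darboux transformations of the extended bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Song constructed multi-fold Darboux transformations of the extended bigraded Toda hierarchy (EBTH) from wave functions with constant spectral parameters. We determine all Darboux transformations of this hierarchy, logarithmic flows included, for coefficients that are meromorphic in $x$ and formal in the times. Each is a Casorati determinant whose spectral parameter is a periodic matrix obeying Hopf equations. Every seed solution has transformations of every order that do not factorize. In contrast, if the seed and the transformation are meromorphic jointly in $x\in\C$ and the first logarithmic time, then the transformation is an iterate of the one-fold transformation of Li and Song. We also construct the adjoint and binary transformations, give a mixed determinant representation, and reduce them to ordinary transformations. This answers two questions of Li and Song. Finally, we obtain regular $n$-soliton solutions for all $(N,M)$, with a necessary and sufficient condition for regularity.
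\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020). 37K10, 37K35, 37K40.\\
Keywords: extended bigraded Toda hierarchy, Darboux transformation, binary Darboux transformation, determinant representation, soliton solution.

\tableofcontents

\section{Introduction}

The Toda lattice \cite{Toda} and its hierarchy \cite{UT} are basic integrable systems with a discrete space variable. When that variable is made continuous, a logarithm of the Lax operator generates further flows, and one obtains the extended Toda hierarchy (ETH) \cite{CDZ}. Carlet \cite{C} carried this construction over to Lax operators with $N$ upper and $M$ lower diagonals. The result is the extended bigraded Toda hierarchy (EBTH). One of its tau functions is the total descendant potential of the projective line with two orbifold points \cite{MT,CL}.

Darboux transformations \cite{MS} produce new solutions from a known one. They were studied for band matrices in \cite{AvM} and for the ETH in \cite{Cthesis}. Li and Song \cite{LS} gave two one-fold transformations of the EBTH, determinants for their iterates, and solitons for $N=M$. They asked how to generate solutions by adjoint and binary transformations, and how these are related to their own. Bakalov and Yadavalli \cite{BY} later showed that the transformations built from the two dressed exponentials, assumed convergent, act on the tau function by vertex operators. Adjoint transformations are known for the two-dimensional Toda and modified Toda hierarchies \cite{RGYC,GWZC}, but those hierarchies do not contain the logarithmic flows.

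The papers \cite{Cthesis,LS,BY} construct particular transformations, always with constant spectral parameters. We find all of them. Our results are the following.
\begin{enumerate}
\item The Darboux transformations of order $n$ correspond bijectively to the $n$-dimensional invariant subspaces of the initial Lax operator, taken over the field of periodic functions. Each is given by one determinant (Theorem \ref{main}).
\item A transformation is an iterate of those of \cite{LS} exactly when its spectral polynomial has constant coefficients. Every monic polynomial with periodic coefficients occurs as an initial spectral polynomial, so the known list is incomplete. It becomes complete under joint meromorphy in $x$ and the first logarithmic time (Theorem \ref{factor}).
\item Adjoint and binary transformations exist for all flows and have a mixed determinant representation (Theorem \ref{binary}). Up to a translation, $n$ direct and $m$ adjoint steps give the same Lax operator as one ordinary transformation of order $n+m(N+M-1)$ (Theorem \ref{relation}).
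\item Regular $n$-solitons exist for all $N$, $M$ and $n$, and their dependence on every time is explicit (Theorem \ref{regular} and Corollary \ref{nsoliton}).
\end{enumerate}

Several ingredients have predecessors in other settings. Describing a Darboux transformation by an invariant kernel is classical, and so is factorization over constant scalars; see \cite{BHY,Sm}. Casoratians with a constant spectral matrix appear in \cite{Zh}. Spectral parameters obeying a Hopf equation go back to Bogoyavlenskii's breaking solitons in $2+1$ dimensions \cite{Bo}, and Takasaki \cite{Ta} observed that the logarithmic flows are a dimensional reduction of flows of that type. Squared eigenfunction potentials and mixed determinants for the KP hierarchy are due to \cite{Oe,HLC}. Binary transformations with variable spectral matrices and a Sylvester equation appear in \cite{DMH}. Our regularity criterion is the analogue of those of \cite{KW,HKL} for KP and its Gelfand--Dickey reductions. The particular difficulty here is that the logarithmic flows differentiate in the same variable that the Lax operator shifts. They are therefore not linear over the scalars of the spectral problem.

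Section 2 recalls the EBTH. Section 3 contains the classification, and Section 4 treats factorization. Section 5 deals with the adjoint and binary transformations. Two kinds of solitons are constructed in Sections 6 and 7, and Section 8 concludes.

\section{The extended bigraded Toda hierarchy}

We rescale the lattice spacing $\epsilon$ to $1$. Let $\F$ be the field of meromorphic functions of $x\in\C$, and let $\F_1$ be the subfield of functions of period $1$. Put
\[
\R=\F[[\bt]],\qquad \bt=(t_k,\bar t_k,y_k)_{k\ge1}.
\]
The $y_k$ are the logarithmic times, and the letter $s$ stands for any one of the times. A superscript $0$ denotes the value at $\bt=0$. Thus $f\in\R$ is invertible exactly when $f^0\ne0$. The word \emph{periodic} always refers to period $1$ in $x$.

Write $\La f(x)=f(x+1)$ and $\pa=\pa/\pa x$. A prime differentiates a function, or the coefficients of an operator, with respect to $x$. We use the algebras
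\[
\D=\R[\La,\La^{-1}],\qquad \D_-=\R((\La^{-1})),\qquad \D_+=\R((\La)).
\]
Periodic functions commute with all their elements. The symbols $(\ )_+$ and $(\ )_-$ select the nonnegative and the negative powers of $\La$.

Fix $N,M\ge1$, and put
\[
(J_s^+,J_s^-)=(\La^k,0),\quad (0,\La^{-k}),\quad (\La^{Nk}\pa,\La^{-Mk}\pa)
\qquad\text{for } s=t_k,\ \bar t_k,\ y_k
\]
respectively.

\begin{definition}\label{defsol}
A \emph{solution} of the EBTH is a pair of dressing operators $P\in1+\La^{-1}\R[[\La^{-1}]]$ and $Q\in\R[[\La]]$, with the coefficient of $\La^0$ in $Q$ invertible, such that
\begin{equation}\label{sato}
\begin{aligned}
LP&=P\La^N,&\qquad \nabla_sP&=P(\pa_s-J_s^+),\\
LQ&=Q\La^{-M},& \nabla_sQ&=Q(\pa_s-J_s^-)
\end{aligned}
\end{equation}
for some $L\in\D$ and some operators $\nabla_s=\pa_s-B_s$ with $B_s\in\D[\pa]$.
\end{definition}

This is the usual hierarchy. The equations on the left force
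\begin{equation}\label{lax}
L=\La^N+u_{N-1}\La^{N-1}+\dots+u_{-M}\La^{-M},\qquad u_{-M}\text{ invertible}.
\end{equation}
Those on the right give $(B_s)_+=(PJ_s^+P^{-1})_+$ and $(B_s)_-=(QJ_s^-Q^{-1})_-$. With $L^{1/N}=P\La P^{-1}$ and $L^{1/M}=Q\La^{-1}Q^{-1}$, this means
\begin{equation}\label{B}
\begin{gathered}
B_{t_k}=(L^{k/N})_+,\qquad B_{\bar t_k}=(L^{k/M})_-,\qquad B_{y_k}=L^k\pa+C_k,\\
C_k=-(L^kP'P^{-1})_+-(L^kQ'Q^{-1})_-\in\D .
\end{gathered}
\end{equation}
Hence \eqref{sato} are the Sato equations of \cite[Section 2]{BY}, up to the sign of $\bar t_k$. As there, the dressing operators fix the nonlocal terms.

The flows $\pa_{t_{\alpha,k}}$ of \cite{C,LS} with $\alpha\ne-M$ are constant multiples of the $\pa_{t_j}$ and $\pa_{\bar t_j}$. The flow $t_{-M,0}$ is translation in $x$. For $k\ge1$, on the coefficients of $L$,
\[
k!\,\pa_{t_{-M,k}}=\pa_{y_k}-\frac12\Big(\frac1N+\frac1M\Big)\Big(\sum_{j=1}^k\frac1j\Big)\big(\pa_{t_{Nk}}-\pa_{\bar t_{Mk}}\big).
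\]

The undressed operators in \eqref{sato} commute, so
\begin{equation}\label{comm}
[\nabla_s,L]=0,\qquad [\nabla_s,\nabla_{s'}]=0\quad\text{for all times } s,s'.
\end{equation}

We often use the following \emph{uniqueness principle}. Suppose that a matrix $Y$ over $\R$ satisfies $\pa_sY=F_s(Y)$ for all $s$, where $F_s$ is a polynomial over $\R$ in shifts and $x$-derivatives of the entries of $Y$. Then $Y^0$ determines $Y$, by induction on the degree in $\bt$.

\section{The general Darboux transformation of the EBTH}

Fix a solution, called the seed.

\begin{definition}
An operator $W=1+w_1\La^{-1}+\dots+w_n\La^{-n}\in\D$ with $w_n$ invertible is \emph{normalized of order $n$}. It is a \emph{Darboux operator} if there are $\tilde L\in\D$ and $\tilde B_s\in\D[\pa]$ such that
\begin{equation}\label{inter}
\tilde LW=WL,\qquad \tilde\nabla_sW=W\nabla_s,\qquad\text{where }\tilde\nabla_s=\pa_s-\tilde B_s .
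\end{equation}
\end{definition}

By \eqref{sato} and the invertibility of $P$, condition \eqref{inter} holds if and only if
\[
(\tilde P,\tilde Q)=(WP,\ WQ\La^n)
\]
is again a solution. In that case $\tilde L$ and $\tilde B_s$ are its operators \eqref{lax} and \eqref{B}.

Normalization loses nothing. An element of $\D$ with invertible extreme coefficients is $g\La^jW$ with $W$ normalized, and $g\La^j$ only effects a translation and a change of gauge. For example, the second transformation of \cite{LS} is
\[
\frac{\psi(x+1)}{\psi(x)}-\La=-\La\circ\Big(1-\frac{\psi(x)}{\psi(x-1)}\La^{-1}\Big).
\]

For a row $\Phi=(\phi_1,\dots,\phi_n)$, let $\K$ be the matrix with rows $\Phi(x-1),\dots,\Phi(x-n)$, and put $\Delta=\det\K$. If $\Delta$ is invertible, define
\begin{equation}\label{det}
W[\Phi]=1-\Phi\K^{-1}\begin{pmatrix}\La^{-1}\\ \vdots\\ \La^{-n}\end{pmatrix}
=\frac1\Delta\begin{vmatrix}
1&\phi_1(x)&\cdots&\phi_n(x)\\
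\La^{-1}&\phi_1(x-1)&\cdots&\phi_n(x-1)\\
\vdots&\vdots&&\vdots\\
\La^{-n}&\phi_1(x-n)&\cdots&\phi_n(x-n)
\end{vmatrix},
\end{equation}
where functions are written to the left of shifts.

We need two known facts over $\F$. First, $\Delta\ne0$ if and only if the $\phi_j$ are linearly independent over $\F_1$ (Casorati's criterion). Second, for every $A\in GL_n(\F)$ the equation $Y(x+1)=A(x)Y(x)$ has a solution $Y\in GL_n(\F)$ (Praagman \cite{Pr}). Together they show that a difference operator of order $n$ over $\F$ has a kernel in $\F$ of dimension $n$ over $\F_1$.

\begin{lemma}\label{division}
Let $\Delta$ be invertible. Then $W=W[\Phi]$ is normalized of order $n$, and
\begin{equation}\label{wn}
W\Phi=0,\qquad w_n=(-1)^n\Delta(x+1)/\Delta(x).
\end{equation}
An operator $A\in\D$ annihilates $\Phi$ if and only if $A\in\D W$. If such an $A$ involves only $\La^0,\dots,\La^{-n}$, it equals its coefficient of $\La^0$ times $W$.
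\end{lemma}

\begin{proof}
The identity $W\Phi=0$ is clear from \eqref{det}. Substituting $\Phi(x)=-\sum_iw_i\Phi(x-i)$ in the first row of $\Delta(x+1)$ gives $w_n$. Both extreme coefficients of $W$ are invertible, so any $A$ can be written as $UW+\sum_{i=1}^na_i\La^{-i}$ with $U\in\D$. Then $A\Phi=(a_1,\dots,a_n)\K$, and the remaining claims follow.
\end{proof}

The next lemma shows how the logarithmic flows move the spectral parameter.

\begin{lemma}\label{evolve}
Let $\Phi^0$ be a row over $\F$ with $L^0\Phi^0=\Phi^0S^0$, where $S^0$ is a matrix over $\F_1$. The system
\begin{equation}\label{hopf}
\nabla_s\Phi=0,\qquad \pa_{t_k}S=\pa_{\bar t_k}S=0,\qquad \pa_{y_k}S=S^kS'
\end{equation}
has a unique solution over $\R$ with these initial values. The matrix $S$ is periodic, and $L\Phi=\Phi S$.
\end{lemma}

\begin{proof}
Uniqueness follows from the uniqueness principle. By \eqref{comm}, the sum over multi-indices $\Phi=\sum_\nu(-\bt)^\nu\nabla^\nu\Phi^0/\nu!$ solves the first equation. The flows of $S$ commute, because
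\[
\pa_{y_l}(S^kS')=S^{k+l}S''+\Big(\sum_{j=l}^{k+l-1}+\sum_{j=k}^{k+l-1}\Big)S^jS'S^{k+l-1-j}S'
\]
is symmetric in $k$ and $l$. Hence a formal solution $S$ exists. Its Taylor coefficients are differential polynomials in $S^0$, so it is periodic.

Put $Y=L\Phi-\Phi S$. Then $\nabla_sY=0$ for $s=t_k,\bar t_k$, while
\[
\nabla_{y_k}Y=-\Phi\,\pa_{y_k}S+(L^k\Phi)S'=(L^k\Phi-\Phi S^k)S'=\sum_{i=0}^{k-1}(L^iY)S^{k-1-i}S'.
\]
This system is linear and homogeneous in $Y$, and $Y^0=0$. Therefore $Y=0$.
\end{proof}

We call a row $\Phi$ obtained in this way a \emph{frame} if $\Delta$ is invertible, and we call $S$ its \emph{spectral matrix}. The determinants of \cite{LS} are those with $S$ constant and diagonal.

\begin{theorem}\label{main}
For every seed and every $n\ge1$ the following hold.
\begin{itemize}
\item[(a)] If $\Phi$ is a frame, then $W[\Phi]$ is a Darboux operator.
\item[(b)] Every Darboux operator is of this form. The map $W\mapsto\ker W^0$ is a bijection from the Darboux operators of order $n$ onto the $n$-dimensional $\F_1$-subspaces of $\F$ that are invariant under $L^0$.
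\item[(c)] With $u_N=\tilde u_N=1$ and $w_i=0$ for $i>n$, the new solution is
\begin{align}
\tilde u_j&=u_j+\sum_{i=1}^{N-j}\big[w_i(x)u_{j+i}(x-i)-\tilde u_{j+i}(x)w_i(x+j+i)\big],\label{newu}\\
\tilde u_{-M}&=u_{-M}(x-n)\,\frac{\Delta(x+1)\Delta(x-M)}{\Delta(x)\Delta(x+1-M)}.\label{lowest}
\end{align}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $W=W[\Phi]$. Since $WL\Phi=(W\Phi)S=0$, Lemma \ref{division} gives $WL=\tilde LW$ with $\tilde L\in\D$. The operator $X_s=(\pa_sW)+WB_s$ satisfies $X_s\Phi=\pa_s(W\Phi)=0$. For $s=t_k,\bar t_k$ it lies in $\D$, and so it equals $\tilde B_sW$ with $\tilde B_s\in\D$. For $s=y_k$ we use $WL^k=\tilde L^kW$ to obtain
\[
X_{y_k}-\tilde L^k\pa\circ W=(\pa_{y_k}W)+WC_k-\tilde L^kW'.
\]
The left side annihilates $\Phi$, and the right side lies in $\D$. Hence both equal $\tilde C_kW$ for some $\tilde C_k\in\D$. This proves \eqref{inter} with $\tilde B_{y_k}=\tilde L^k\pa+\tilde C_k$.

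(b) Let $W$ be a Darboux operator of order $n$. The space $\ker W^0$ has dimension $n$, and it is invariant under $L^0$ by \eqref{inter}. Choose any basis $\Phi^0$. By Lemma \ref{evolve} and Casorati's criterion, it extends to a frame $\Phi$. The row $W\Phi$ satisfies $\tilde\nabla_s(W\Phi)=0$ and vanishes at $\bt=0$, so it vanishes. Lemma \ref{division} now gives $W=W[\Phi]$. In particular $\ker W^0$ determines $W$.

Conversely, a basis of any $n$-dimensional invariant subspace extends to a frame $\Phi$. The kernel of $W[\Phi]^0$ contains that subspace and has the same dimension.

(c) Compare coefficients in $\tilde LW=WL$. The power $\La^j$ gives \eqref{newu}. The power $\La^{-M-n}$, together with \eqref{wn}, gives \eqref{lowest}.
\end{proof}

The proofs of (a) and (c) are algebraic. They remain valid for smooth functions of real $x$ and any finite set of times, provided that $\nabla_s\Phi=0$, that $L\Phi=\Phi S$ with $S$ periodic, and that $\Delta$ has no zeros.

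\section{Factorization into one-fold transformations}

The \emph{spectral polynomial} of $W=W[\Phi]$ is $p(\la)=\det(\la-S)$. Its initial value $p^0$ is the characteristic polynomial of $L^0$ on $\ker W^0$.

Dividing each of $\La^{-1}L,\dots,\La^{-n}L$ by $W$ and applying the result to $\Phi$ gives $\K S=\mathsf L\K$. The entries of $\mathsf L$ are polynomials in shifts of the $u_j$, the $w_j$ and $1/w_n$. Thus
\begin{equation}\label{local}
p(\la)=\det(\la-\mathsf L)
\end{equation}
depends only on $L$ and $W$. Moreover, \eqref{hopf} and the formula $d\log p=-\tr((\la-S)^{-1}dS)$ give
\begin{equation}\label{peq}
\pa_{y_k}p-\la^kp'=r_kp,\qquad r_k(\la)=\sum_{i=0}^{k-1}\la^{k-1-i}\tr(S^iS').
\end{equation}

By a \emph{one-fold transformation} we mean the operator $1-\frac{\phi(x)}{\phi(x-1)}\La^{-1}$ of \cite{LS}, where $\nabla_s\phi=0$ and $L\phi=\la_1\phi$ with $\la_1\in\C$. In a product, each factor refers to the solution produced by the preceding ones.

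\begin{theorem}\label{factor}
Let $W$ be a Darboux operator of order $n$.
\begin{itemize}
\item[(a)] $W$ is a product of $n$ one-fold transformations if and only if $p^0\in\C[\la]$.
\item[(b)] Set all times except $y_1$ to zero. Suppose that the coefficients of $L$ and $W$ then become the Taylor series in $y_1$ of functions meromorphic on $\C\times\{|y_1|<\delta\}$, for some $\delta>0$. Then $W$ is a product of $n$ one-fold transformations.
\end{itemize}
On the other hand, for every seed, every monic polynomial in $\F_1[\la]$ is the initial spectral polynomial of a Darboux operator. There are Darboux operators of every order that are not products of Darboux operators of lower orders.
\end{theorem}

Part (b) rests on a rigidity property of the Hopf equation.

\begin{lemma}\label{rigid}
Let $p(\la;x,y)$ be monic of degree $n$ in $\la$. Suppose that its coefficients are meromorphic on $\C\times\{|y|<\delta\}$ and periodic in $x$, and that $p$ divides $p_y-\la p_x$. Then its coefficients are constant.
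\end{lemma}

\begin{proof}
Near a generic point $(x_0,y_0)$ the coefficients are holomorphic, and $p=\prod_i(\la-\mu_i)^{n_i}$ with holomorphic and pointwise distinct roots $\mu_i$. Translate $y$ so that $y_0=0$. The function
\[
\frac{p_y-\la p_x}{p}=\sum_in_i\frac{\la\,\pa_x\mu_i-\pa_y\mu_i}{\la-\mu_i}
\]
has no poles in $\la$. Hence each root $\mu$ satisfies $\mu_y=\mu\mu_x$ and is constant along its characteristics. With $f(\xi)=\mu(\xi,0)$, this says that
\begin{equation}\label{char}
\mu(\xi-yf(\xi),y)=f(\xi)\qquad\text{for $(\xi,y)$ near $(x_0,0)$.}
\end{equation}
It is therefore enough to prove that $f$ is constant.

The germ $f$ is a root of a monic irreducible factor $\chi(\la;\xi)\in\F[\la]$ of $p(\la;\xi,0)$. Let $\Gamma$ be the Riemann surface of $\chi$ \cite[\S8]{Fo}. It is connected, the projection $\xi:\Gamma\to\C$ is proper of degree at most $n$, and $f$ continues to a meromorphic function on $\Gamma$. The values of $f$ on a generic fibre are the roots of $\chi$.

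Fix a small $y\ne0$ and put $h=\xi-yf$. This function on $\Gamma$ is nonconstant, since $dh/d\xi=1-y\,df/d\xi\ne0$ near $x_0$. By \eqref{char} and the identity theorem,
\[
p(f;h,y)=0\qquad\text{on $\Gamma$ outside the poles of $f$.}
\]
Let $Z\subset\C$ be the discrete set of poles of the coefficients of $p(\la;\cdot\,,y)$. If $x\notin Z$, then each $\gamma\in h^{-1}(x)$ supplies the root $f(\gamma)=(\xi(\gamma)-x)/y$ of $p(\la;x,y)$. So $\xi$ takes at most $n$ values on $h^{-1}(x)$, and this fibre has at most $n^2$ points.

Choose $x_*\in\C\setminus Z$ whose fibre has the largest number of points. Surround these points by disjoint relatively compact neighbourhoods. Since $h$ is open, every $x$ close to $x_*$ has a preimage in each neighbourhood. By maximality it has no others. Consequently $g=1/(h-x_*)$ is bounded outside a compact subset of $\Gamma$.

The elementary symmetric functions of the values of $g$ on the fibres of $\xi$ are thus meromorphic on $\C$ and bounded near infinity. Hence they are rational. Since $f=(\xi-x_*-1/g)/y$, the coefficients of $\chi$ are rational in $\xi$ as well.

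Finally, all the translates $\chi(\la;\xi+j)$, $j\in\mathbb Z$, are monic irreducible factors of $p(\la;\xi,0)$. Two of them must coincide. A rational function with a nonzero period is constant, so $\chi\in\C[\la]$ and $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
A product $W_2W_1$ of successive Darboux operators is a Darboux operator. The sequence
\[
0\longrightarrow\ker W_1^0\longrightarrow\ker(W_2W_1)^0\xrightarrow{\ W_1^0\ }\ker W_2^0\longrightarrow0
\]
is exact by a dimension count, and it respects the actions of the Lax operators. So $p^0$ is multiplicative. This proves necessity in (a).

Conversely, let $p^0\in\C[\la]$ and let $\la_1$ be one of its roots. There is a nonzero $\phi^0\in\ker W^0$ with $L^0\phi^0=\la_1\phi^0$. Lemma \ref{evolve} extends it to a wave function $\phi$ with the constant eigenvalue $\la_1$. By uniqueness $W\phi=0$, so $W=W_2W[\phi]$ by Lemma \ref{division}. Cancelling $W[\phi]$ on the right in \eqref{inter} shows that $W_2$ is a Darboux operator of the transformed solution. Its initial spectral polynomial is $p^0/(\la-\la_1)$, and induction proves (a).

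Under the hypothesis of (b), formulas \eqref{local} and \eqref{peq} show that the restriction of $p$ satisfies the assumptions of Lemma \ref{rigid}. Hence $p^0\in\C[\la]$, and (a) applies.

Now let $q\in\F_1[\la]$ be monic and irreducible. The operator $q(L^0)$ has positive order, so it annihilates some $\phi^0\ne0$. The invariant subspace $\F_1[L^0]\phi^0\cong\F_1[\la]/(q)$ has characteristic polynomial $q$, and Theorem \ref{main} supplies a Darboux operator with $p^0=q$. Composition gives every monic polynomial.

For the last claim take $q=\la^n-\sin2\pi x$. It is irreducible by Eisenstein's criterion for the order of vanishing at $x=0$. By multiplicativity, the corresponding operator does not factorize.
\end{proof}

\section{The adjoint and binary Darboux transformations of the EBTH}

\subsection{The adjoint transformation}

Let $*$ be the anti-involution that fixes functions and sends $\La,\pa,\pa_s$ to $\La^{-1},-\pa,-\pa_s$. A normalized operator $V$ of order $m$ is an \emph{adjoint Darboux operator} if
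\begin{equation}\label{adj}
LV=V\tilde L,\qquad \nabla_sV=V(\pa_s-\tilde B_s)
\end{equation}
for some $\tilde L\in\D$ and $\tilde B_s\in\D[\pa]$. Then $(V^{-1}P,\ V^{-1}Q\La^{-m})$ is a solution, the inverses being taken in $\D_-$ and $\D_+$ respectively.

The proofs of Lemma \ref{evolve} and Theorem \ref{main}(a),(b) use only \eqref{comm} and the fact that $L$, $B_{t_k}$, $B_{\bar t_k}$ and $B_{y_k}-L^k\pa$ lie in $\D$. The system $(L^*,-B_s^*)$ has the same properties. We write its solutions as columns $\Psi$, with a periodic spectral matrix $T$:
\begin{equation}\label{adjsys}
L^*\Psi=T\Psi,\quad \pa_s\Psi=-B_s^*\Psi,\quad \pa_{t_k}T=\pa_{\bar t_k}T=0,\quad \pa_{y_k}T=T'T^k.
\end{equation}
Call $\Psi$ an \emph{adjoint frame} if its Casorati determinant is invertible. Taking adjoints in \eqref{adj}, and normalizing $V^*$ by a factor $g\La^{-m}$, gives the following.

\begin{corollary}\label{adjcor}
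The adjoint Darboux operators of order $m$ are exactly the normalized operators $V$ of order $m$ such that $V^*\Psi=0$ for an adjoint frame $\Psi$ of length $m$. Each adjoint frame determines one such $V$.
\end{corollary}

\subsection{The binary transformation and its determinant}

Since $\D=\R\oplus(\La-1)\D$, for $g\in\R$ and $A\in\D$ there is a unique operator $\br gA\in\D$ with
\begin{equation}\label{bracket}
gA=(A^*g)+(\La-1)\br gA .
\end{equation}
Here $A^*g$ is a function. Explicitly, $\br g{f\La^j}=\frac{\La^j-1}{\La-1}\circ(gf)(x-j)$. The bracket is linear over periodic functions, and we apply it to columns entry by entry. Uniqueness in \eqref{bracket} gives
\begin{equation}\label{prod}
\br g{A_1A_2}=\br g{A_1}A_2+\br{A_1^*g}{A_2}.
\end{equation}
For a normalized operator $W$ of order $n$,
\begin{equation}\label{hl}
-\br gW=\sum_{l=1}^nh_l\La^{-l},\qquad h_l=\sum_{i=0}^{n-l}(g\,w_{l+i})(x+i).
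\end{equation}

\begin{theorem}\label{binary}
Let $\Phi$ be a frame of length $n$ with spectral matrix $S$. Let $(\Psi,T)$ solve \eqref{adjsys}, with $\Psi$ of length $m\le n$. Let $\Omega^0$ be an $m\times n$ matrix over $\F$ for which
\begin{equation}\label{syl}
(\La-1)\Omega=\Psi\Phi,\qquad \Omega S-T\Omega=\br\Psi L\Phi
\end{equation}
hold at $\bt=0$. Then $\Omega^0$ extends to a unique solution of
\begin{equation}\label{omega}
\begin{aligned}
\pa_s\Omega&=\br\Psi{B_s}\Phi\qquad(s=t_k,\bar t_k),\\
\pa_{y_k}\Omega&=(T^k\Omega)'+\br\Psi{L^k}\Phi'+\br\Psi{C_k}\Phi,
\end{aligned}
\end{equation}
and \eqref{syl} holds for all times. Put $d=n-m$ and
\[
\mathsf D=\begin{pmatrix}\Omega\\ \Phi(x-1)\\ \vdots\\ \Phi(x-d)\end{pmatrix},\qquad
\mathbf v=\begin{pmatrix}(\La-1)^{-1}\circ\Psi\\ \La^{-1}\\ \vdots\\ \La^{-d}\end{pmatrix},\qquad D=\det\mathsf D .
\]
If $D$ is invertible, let $G_\pm\in\D_\pm$ be the two expansions of
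\begin{equation}\label{G}
G=1-\Phi\mathsf D^{-1}\mathbf v=\frac1D\begin{vmatrix}1&\Phi\\ \mathbf v&\mathsf D\end{vmatrix}.
\end{equation}
Then $(G_-P,\ G_+Q\La^d)$ is a solution of the EBTH. It is obtained by applying $W[\Phi]$ and then an adjoint transformation of order $m$. Its coefficients are given by \eqref{newu}, with the coefficients of $G_-$ in place of the $w_i$, and
\begin{equation}\label{lowestD}
\tilde u_{-M}=u_{-M}(x-d)\,\frac{D(x+1)D(x-M)}{D(x)D(x+1-M)}.
\end{equation}
\end{theorem}

The case $m=n$ is the $n$-fold binary transformation. If $S$ and $T$ have no common eigenvalue at $\bt=0$, no integration is needed. The second equation of \eqref{syl} then determines $\Omega$. It also implies the first, because $Y=(\La-1)\Omega-\Psi\Phi$ satisfies $YS-TY=0$ by \eqref{bracket}.

\begin{proof}
Put $W=W[\Phi]$, and mark the operators of the solution produced by $W$ with a hat. For a column $\eta$, a row $F$ and any $A,\hat A\in\D$, formula \eqref{prod} gives
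\begin{equation}\label{key}
\br\eta{\hat AW-WA}F=\br\eta{\hat A}WF+\br{\hat A^*\eta}WF-\br\eta WAF-\br{W^*\eta}AF.
\end{equation}
We shall construct a column $\eta$ such that
\begin{equation}\label{eta}
\Psi=W^*\eta,\qquad \Omega=-\br\eta W\Phi .
\end{equation}
Whenever \eqref{eta} holds, \eqref{bracket} gives the first equation of \eqref{syl}. Also, \eqref{key} with $(\hat A,A,F)=(\hat L,L,\Phi)$ gives
\begin{equation}\label{syl2}
\Omega S-T\Omega-\br\Psi L\Phi=-\br{\hat L^*\eta-T\eta}W\Phi .
\end{equation}

\emph{Step 1: initial values.} In this step $\bt=0$. The column of operators $H=\Omega\K^{-1}(\La^{-1},\dots,\La^{-n})^{\top}$ satisfies $H\Phi=\Omega$. By \eqref{syl}, the column $\Psi-(\La-1)H$ annihilates $\Phi$. By Lemma \ref{division} it equals $\eta W$ for a column $\eta$ of functions. Uniqueness in \eqref{bracket} now gives \eqref{eta}.

The left side of \eqref{syl2} vanishes, so $\br{\hat L^*\eta-T\eta}W=0$ by Lemma \ref{division}. Since $h_n=gw_n$ in \eqref{hl}, we obtain $\hat L^*\eta=T\eta$.

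\emph{Step 2: evolution.} By the adjoint form of Lemma \ref{evolve}, $\eta$ extends to a solution of \eqref{adjsys} for the hatted operators. Its spectral matrix is $T$, by uniqueness. The adjoint of \eqref{inter} shows that $W^*\eta$ obeys the same evolution equations as $\Psi$, so $W^*\eta=\Psi$. Define $\Omega$ by \eqref{eta}. Then \eqref{syl} holds for all times.

To check \eqref{omega}, we have
\begin{gather*}
\pa_{y_k}\eta=(T^k\eta)'-\hat C_k^*\eta,\qquad \pa_{y_k}\Phi=L^k\Phi'+C_k\Phi,\\
\pa_{y_k}W=\hat L^kW'+\hat C_kW-WC_k .
\end{gather*}
Differentiate $-\Omega=\br\eta W\Phi$. By \eqref{key}, the terms containing $C_k$ or $\hat C_k$ add up to $-\br\Psi{C_k}\Phi$. The other terms are $\br{(T^k\eta)'}W\Phi$ and
\begin{align*}
\br\eta{\hat L^kW'}\Phi&=\br\eta{\hat L^k}W'\Phi+\br{T^k\eta}{W'}\Phi,\\
\br\eta WL^k\Phi'&=\br\eta{\hat L^k}W\Phi'+\br{T^k\eta}W\Phi'-\br\Psi{L^k}\Phi'.
\end{align*}
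The first line is \eqref{prod}, and the second is \eqref{key} for $(\hat L^k,L^k,\Phi')$. As $W'\Phi+W\Phi'=0$, these three terms add up to $-(T^k\Omega)'-\br\Psi{L^k}\Phi'$. This proves the second line of \eqref{omega}. The first line is the computation made for $C_k$, with $B_s$ in its place. The solution $\Omega$ is unique by the uniqueness principle.

\emph{Step 3: the determinant.} Write $H=-\br\eta W=\sum_lh_l\La^{-l}$. Then $\Omega=(h_1,\dots,h_n)\K$, and therefore $D=\pm\det(h_{d+1},\dots,h_n)\,\Delta$. By \eqref{hl}, the columns $h_n,\dots,h_{d+1}$ are triangular combinations of $\eta(x),\dots,\eta(x+m-1)$, with diagonal coefficients $w_n(x),\dots,w_n(x+m-1)$. Using \eqref{wn}, we find
\begin{equation}\label{DD}
D(x)=\pm\Delta(x+m)\Delta_\eta(x),\qquad \Delta_\eta=\det\big(\eta(x),\dots,\eta(x+m-1)\big).
\end{equation}
So $\eta$ is an adjoint frame when $D$ is invertible. Let $V$ be its operator from Corollary \ref{adjcor}.

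\emph{Step 4: the operator.} By \eqref{bracket}, $(\La-1)^{-1}\Psi=H+(\La-1)^{-1}\eta W$. If we replace $(\La-1)^{-1}\Psi$ by $H$ in \eqref{G}, we get an operator in $\La^0,\dots,\La^{-n}$ that starts with $1$ and annihilates $\Phi$. That operator is $W$. Hence
\[
G_\pm=\big(1-\alpha(\La-1)^{-1}\eta\big)W,
\]
where $\alpha$ consists of the first $m$ entries of $\Phi\mathsf D^{-1}$. Since $V^*\eta=0$, we have $\eta V=(\La-1)\br\eta V$, and so
\[
G_\pm W^{-1}V=1-\alpha\br\eta V\qquad\text{in }\D_\pm .
\]
In $\D_+$ the three factors on the left contain no powers below $\La^{-d}$, $\La^n$ and $\La^{-m}$ respectively. Their product therefore has no negative powers. But $\br\eta V$ has only negative powers. Thus $\alpha\br\eta V=0$, and $G_\pm=V^{-1}W$ in both algebras. This identifies the new solution.

Let $v_m$ be the last coefficient of $V$. As in \eqref{wn}, the equation $V^*\eta=0$ gives $v_m(x+m)=(-1)^m\Delta_\eta(x)/\Delta_\eta(x+1)$. By \eqref{DD}, the lowest coefficient of $G_+$ is
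\[
\frac{w_n(x+m)}{v_m(x+m)}=(-1)^d\,\frac{D(x+1)}{D(x)}.
\]
Comparing coefficients in $\tilde LG_\pm=G_\pm L$ completes the proof.
\end{proof}

\subsection{Relation to the ordinary transformation}

\begin{theorem}\label{relation}
Let $V$ be an adjoint Darboux operator of order $m$, with spectral matrix $T$ and new Lax operator $\tilde L$. Put $p(\la)=\det(\la-T)$. Then $p(L)=VU$ for some $U\in\D$. The operator $\La^{-mN}U$ is a Darboux operator of order $m(N+M-1)$, and it produces the Lax operator $\La^{-mN}\tilde L\La^{mN}$.

Consequently, up to a translation of $x$, the Lax operator produced by any finite chain of direct, adjoint and binary transformations is produced by one determinant \eqref{det}. For the transformation \eqref{G}, one can take a determinant of order $n+m(N+M-1)$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the adjoint frame of $V$. The Cayley--Hamilton theorem gives $p(L^*)\Psi=p(T)\Psi=0$. By Lemma \ref{division}, $p(L^*)=U^*V^*$ for some $U\in\D$, that is, $p(L)=VU$. The operator $U$ has leading term $\La^{mN}$. Its lowest power is $\La^{m-mM}$, with an invertible coefficient. So $\La^{-mN}U$ is normalized of the stated order.

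Apply \eqref{peq} to the transpose of $T$. Together with \eqref{comm}, it gives $[\nabla_s,p(L)]=r_s(L)p(L)$. Here $r_s$ is a polynomial with periodic coefficients, and $r_s=0$ for $s=t_k,\bar t_k$. By \eqref{adj},
\[
VUL=V\tilde LU,\qquad VU\nabla_s=\big(\nabla_s-r_s(L)\big)VU=V\big(\tilde\nabla_s-r_s(\tilde L)\big)U.
\]
Cancelling $V$ proves the first part.

Now suppose that polynomials in $L$ with periodic coefficients are added to the $B_s$. Relations \eqref{inter} and \eqref{adj} persist if the same polynomials in $\tilde L$ are added to the $\tilde B_s$. The terms $r_s(\tilde L)$ therefore affect neither the later steps of a chain nor the resulting Lax operators. Replace each adjoint step by the corresponding $U$, multiply the operators, and normalize by a power of $\La$.
\end{proof}

In particular, one adjoint step has the effect of an ordinary transformation of order $N+M-1$, and one binary step has the effect of one of order $N+M$.

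\section{Soliton solutions}

\subsection{Constant seeds}

Let $\ell(z)=z^N+c_{N-1}z^{N-1}+\dots+c_{-M}z^{-M}$ have constant coefficients, with $c_{-M}\ne0$. Define
\[
\rho_+=\frac1N\log(z^{-N}\ell)\in z^{-1}\C[[z^{-1}]],\qquad
\rho_-=\frac1M\log(z^M\ell)\in\C[[z]].
\]
Put $\kappa=ze^{\rho_+}$ and $\zeta=ze^{-\rho_-}$, so that $\ell=\kappa^N=\zeta^{-M}$. With projections taken in powers of $z$, set
\begin{gather}
\beta_k=(\ell^k\rho_+)_+-(\ell^k\rho_-)_-,\qquad E(z)=e^{\theta(z)},\notag\\
\theta(z)=\Big(x+\sum_ky_k\ell^k\Big)\log z+\sum_k\Big(t_k(\kappa^k)_++\bar t_k(\zeta^{-k})_-+y_k\beta_k\Big).\label{phase}
\end{gather}
The coefficients in the last sum are Laurent polynomials in $z$.

\begin{lemma}
There is a solution of the EBTH with $L=\ell(\La)$ such that $LE(z)=\ell(z)E(z)$ and $\nabla_sE(z)=0$ for all $z\ne0$.
\end{lemma}

\begin{proof}
Define $B_{t_k}$, $B_{\bar t_k}$ and $C_k$ by substituting $\La$ for $z$ in $(\kappa^k)_+$, $(\zeta^{-k})_-$ and $\beta_k$. The equations for $E$ then hold. It remains to find $P$ and $Q$. Put
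\[
e_+=\kappa^{\,x+\sum y_k\kappa^{Nk}}e^{\sum t_k\kappa^k},\qquad
e_-=\zeta^{\,x+\sum y_k\zeta^{-Mk}}e^{\sum\bar t_k\zeta^{-k}}.
\]
Then $(\pa_s-J_s^\pm)e_\pm=0$, and
\begin{align*}
\log\frac E{e_+}&=-x\rho_+-\sum_k\Big(t_k(\kappa^k)_--\bar t_k(\zeta^{-k})_-+y_k(\ell^k\rho_+)_-+y_k(\ell^k\rho_-)_-\Big),\\
\log\frac E{e_-}&=x\rho_-+\sum_k\Big(t_k(\kappa^k)_+-\bar t_k(\zeta^{-k})_++y_k(\ell^k\rho_+)_++y_k(\ell^k\rho_-)_+\Big).
\end{align*}
Hence $E/e_+\in1+\kappa^{-1}\R[[\kappa^{-1}]]$, and $E/e_-$ is a unit of $\R[[\zeta]]$. Replace $\kappa$, respectively $\zeta$, by $\La$ in these series, with coefficients on the left. This defines $P$ and $Q$ with $Pe_+=E$ and $Qe_-=E$.

In each equation of \eqref{sato}, the difference of the two sides contains no time derivative and annihilates $e_+$ or $e_-$. An element of $\D_-[\pa]$ that annihilates $e_+$ is zero, and likewise for $\D_+[\pa]$ and $e_-$. So \eqref{sato} holds.
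\end{proof}

The terms $\beta_k$ are absent from the wave functions of \cite{LS}, where the coefficients of $\log L$ are taken to vanish on a constant seed. They are needed for the higher logarithmic flows. For example, $\beta_3=z-z^{-1}$ when $\ell=z+z^{-1}$, and $\beta_2=z/2$ when $\ell=z^2+z^{-1}$.

\subsection{Soliton solutions of the $(N,M)$-EBTH}

Let $\ell$ be real with $c_{-M}>0$, and use real logarithms. Choose $0<z_1<\dots<z_l$. Let $A$ be a real $l\times n$ matrix of rank $n$ whose column space is invariant under $\operatorname{diag}(\ell(z_1),\dots,\ell(z_l))$. Put
\begin{equation}\label{solframe}
\Phi=\big(E(z_1),\dots,E(z_l)\big)A .
\end{equation}
The times now take real values, finitely many of them nonzero. We call a solution \emph{regular} if, for all real $x$ and all such times, the $\tilde u_j$ are smooth and $\tilde u_{-M}\ne0$.

\begin{theorem}\label{regular}
The row \eqref{solframe} is a frame. The solution produced by $W[\Phi]$ is regular if and only if all nonzero $n\times n$ minors of $A$ have the same sign. In that case all the $\tilde u_j$ are bounded.
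\end{theorem}

\begin{proof}
Invariance of the column space gives $L\Phi=\Phi S$ with $S$ constant. The functions $z_j^x$ are independent over $\F_1$, since their Casoratian is a nonzero multiple of a Vandermonde determinant. Hence $\Delta$ is not identically zero in $x$ at any fixed times, and $\Phi$ is a frame.

For an $n$-element set $I$ of rows, let $A_I$ be the corresponding minor. The Cauchy--Binet formula gives
\[
\Delta=\sum_IA_I\Delta_I,\qquad
\Delta_I=\prod_{\substack{i<j\\ i,j\in I}}(z_j^{-1}-z_i^{-1})\prod_{j\in I}z_j^{-1}E(z_j).
\]
All the $\Delta_I$ have the same sign. Applied to \eqref{det}, the same formula gives
\[
W[\Phi]=\sum_I\frac{A_I\Delta_I}{\Delta}\prod_{j\in I}(1-z_j\La^{-1}).
\]
If the nonzero minors have one sign, then $\Delta$ has no real zeros, and $W[\Phi]$ is a convex combination of finitely many constant operators. By \eqref{newu} and \eqref{lowest}, the solution is regular and bounded.

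Suppose instead that both signs occur. The polynomial $(\kappa^k)_+$ is real and monic of degree $k$. By interpolation, the times $t_1,\dots,t_{l-1}$ therefore give the phases $\theta(z_j)$ arbitrary real values, up to a common additive constant. Making the phases with $j\in I$ large and equal, and the others zero, lets any nonzero term $A_I\Delta_I$ dominate. So $\Delta$ takes both signs and vanishes at some real point.

Fix the times at this point. Then $\Delta$ is a nonzero real exponential sum in $x$, so it has a largest real zero $x_*$. Formula \eqref{lowest} gives $\tilde u_{-M}(x_*+M)=0$, and the solution is not regular.
\end{proof}

Now take the seed of \cite{LS}, namely $\ell=z^N+z^{-M}$. On $z>0$ this function decreases to a minimum $\ell_{\min}$ and then increases. For $\la>\ell_{\min}$, let $a(\la)<b(\la)$ be the two positive roots of $\ell(z)=\la$.

\begin{corollary}\label{nsoliton}
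Let $N,M,n\ge1$ and $\ell_{\min}<\la_1<\dots<\la_n$. Put $a_j=a(\la_j)$ and $b_j=b(\la_j)$, and let the $\gamma_j$ be real and nonzero. The $n$-soliton solution defined by
\[
\phi_j=(-1)^{j-1}E(a_j)+\gamma_jE(b_j),\qquad 1\le j\le n,
\]
is regular if and only if all the $\gamma_j$ are positive.
\end{corollary}

\begin{proof}
We have $a_n<\dots<a_1<b_1<\dots<b_n$. A nonzero minor selects one of $a_j,b_j$ for each $j$. Selecting $a_j$ creates $j-1$ inversions with the earlier columns, and selecting $b_j$ creates none. The signs cancel, so the minor is the product of the $\gamma_j$ for which $b_j$ is selected. The empty product is $1$, and Theorem \ref{regular} applies.
\end{proof}

The $j$-th phase is $\theta(b_j)-\theta(a_j)$. By \eqref{phase}, its velocity under the $k$-th logarithmic flow is
\[
-\la_j^k-\frac{\beta_k(b_j)-\beta_k(a_j)}{\log(b_j/a_j)}.
\]

\section{Breaking soliton solutions}

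Transformations with a nonconstant spectral polynomial also occur among smooth real solutions. Keep $\ell=z^N+z^{-M}$, and let $f>\ell_{\min}$ be a smooth, nonconstant, periodic function. Fix a finite set of times. For small $y_k$, the equations
\[
\la=f(\xi),\qquad \xi=x+\sum_ky_k\la^k
\]
define a smooth periodic function $\la$ with $\xi'>0$. Implicit differentiation gives $\pa_{y_k}\xi=\la^k\xi'$ and $\pa_{y_k}\la=\la^k\la'$.

\begin{theorem}
The positive function $\phi=\xi'\,\big[E(a(\la))+E(b(\la))\big]$ satisfies $L\phi=\la\phi$ and $\nabla_s\phi=0$. Hence $W[\phi]$ produces a solution that is smooth for all real $x$, $t_k$, $\bar t_k$ and small $y_k$.
\end{theorem}

\begin{proof}
Put $F(\mu)=E(a(\mu))+E(b(\mu))$. For constant $\mu$ we have $\nabla_sF=0$ and $L^kF=\mu^kF$. Differentiating the latter gives $L^kF_\mu=\mu^kF_\mu+k\mu^{k-1}F$.

Substituting the periodic function $\la$ for $\mu$ commutes with the action of $\D$, and so does multiplication by $\xi'$. Only the logarithmic flows therefore need checking. The chain rule gives
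\[
\nabla_{y_k}\big(F(\la)\big)=F_\mu\,\pa_{y_k}\la-\la'L^kF_\mu=-(\la^k)'F(\la).
\]
It follows that $\nabla_{y_k}\phi=\big(\pa_{y_k}\xi'-(\la^k\xi')'\big)F(\la)=0$. Now apply the observation after Theorem \ref{main}.
\end{proof}

If $y_1$ is the only nonzero logarithmic time, then $\la'=f'(\xi)/(1-y_1f'(\xi))$. The spectral parameter thus develops an infinite slope at $y_1=1/\max f'$, as for the breaking solitons of \cite{Bo}.

\section{Conclusions and discussions}

We have classified the Darboux transformations of the EBTH with coefficients meromorphic in $x$ and formal in the times. The iterates of the one-fold transformation of \cite{LS} are those with a constant spectral polynomial. They form a proper subclass, but the first logarithmic flow excludes all others under the joint meromorphy assumption of Theorem \ref{factor}(b). The adjoint and binary transformations are compatible with all flows, and on Lax operators they reduce to ordinary transformations of higher order. Regular solitons require no relation between $N$ and $M$.

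The choice of coefficient ring matters. In the ring of formal $\epsilon$-series used in \cite{C}, a shift-invariant element is independent of $x$, so nonconstant spectral polynomials do not arise there. We have not addressed the enumerative meaning of the transforms of the Gromov--Witten solution, which remains an interesting problem.

\end{document}
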